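\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\sq}{\mathsf q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{GSE fluctuations for the first particle of the MADM exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the MADM exclusion process with step initial
data, for every $q\in(0,1)$ and every asymmetry $R>L\ge0$. They are
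Tracy--Widom GUE in the whole rarefaction fan. When $L>0$, the first particle
has Tracy--Widom GSE fluctuations, and particles with labels of order $t^{2/3}$
are described by the half-space directed landscape. This disproves the GUE
limit stated for the first particle by Barraquand and Corwin. Their moment
formula describes a process on the whole line, whereas the exclusion process
lives on a half-line. We analyse the former exactly and reach the latter by
coupling.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The multi-particle asymmetric diffusion model (MADM) of Sasamoto and Wadati
\cite{SW} gives rise to an exclusion process with long jumps in both
directions. It is the case $\nu=q$ of the $q$-Hahn asymmetric exclusion process
of Barraquand and Corwin \cite{BC}. Under step initial data the density drops
to zero in a jump, located at the first particle. The two main theorems of
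\cite{BC} assert Tracy--Widom GUE fluctuations in a part of the rarefaction
fan and, under a restriction on the asymmetry, at the jump.

We prove the first assertion in the whole fan, and we show that the second is
false. The fluctuations at the jump are Tracy--Widom GSE, for all values of the
parameters.

\subsection{MADM exclusion process}

Fix $q\in(0,1)$ and $R>L\ge0$ with $R+L=1$, and let $[j]_q=(1-q^j)/(1-q)$. The
particles $x_1(t)>x_2(t)>\cdots$ start from $x_n(0)=-n$. Each one jumps $j$
steps to the right at rate $r_j$ and $j$ steps to the left at rate $l_j$, where
\[ r_j=R/[j]_{q^{-1}},\qquad l_j=L/[j]_q, \]
provided that it neither hits nor crosses another particle. Put
$\Phi(z)=\sum_{j\ge1}(r_j-l_j)z^j$ and $J(z)=z\Phi'(z)$. For $\alpha\in(0,1)$
define
\[
\kappa=(1-\alpha)^2J'(\alpha),\qquad \pi=J(\alpha)-\frac{\kappa}{1-\alpha},\qquad
\sigma^3=-\frac{\alpha^2\kappa'(\alpha)}{2(1-\alpha)^2},\qquad
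\chi=\frac{2\sigma^2(1-\alpha)^2}{\alpha}.
\]
With $\alpha=q^\theta$, the first three are the constants of
\cite[Section 4.3]{BC}. By Lemma \ref{lem:f}, $\kappa$ decreases from $R-L$ to
$0$ on an interval $(0,\alpha_0)$. This interval parametrizes the whole
rarefaction fan, and $\alpha_0<1$ exactly when $L>0$.

\begin{theorem}\label{thm:bulk}
Let $R>L\ge0$ and $\alpha\in(0,\alpha_0)$. Then for $n=\lfloor\kappa t\rfloor$
and all $s\in\R$,
\[ \lim_{t\to\infty}\PP\Big(\frac{x_n(t)-\pi t}{\sigma t^{1/3}}\ge s\Big)=F_{\rm GUE}(-s). \]
\end{theorem}

This is stated in \cite[Theorem 1.1]{BC} under the condition
$\alpha>2q/(1+q)$. For the reason given in Section \ref{sec:error}, the proof
there applies to the exclusion process only when $L=0$. A condition of the same
kind appears in Vet\H o's work on the $q$-Hahn TASEP \cite{Vet}. For $q$-TASEP
the whole fan was treated in \cite{Bar}.

\begin{theorem}\label{thm:first}
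Let $R>L>0$ and $\alpha=\alpha_0$. Then for every fixed $n\ge1$ and all
$s\in\R$,
\[ \lim_{t\to\infty}\PP\Big(\frac{x_n(t)-\pi t}{\sigma t^{1/3}}\ge s\Big)=F_{\rm GSE}(-s). \]
\end{theorem}

Here $F_{\rm GSE}$ is normalized as in \cite{BR,BBCS}. Theorem 1.3 of
\cite{BC} claims the limit $F_{\rm GUE}(-s)$, with the same constants, for
$n=1$ and $R_{\min}(q)<R<1$. The first particle of the facilitated TASEP is
known to be GSE distributed \cite{BBCS2}, and the contrast with \cite{BC} was
taken there to show that the law at a density jump depends on the model. In fact
the two models have the same law. Theorem \ref{thm:first} is the case $x=0$ of
the following result.

\begin{theorem}\label{thm:cross}
Let $R>L>0$ and $\alpha=\alpha_0$. If $n=n(t)\ge1$ and
$n/(\chi t^{2/3})\to x\in[0,\infty)$, then
\[ -\frac{x_n(t)-\pi t+n/(1-\alpha_0)}{\sigma t^{1/3}}\ \Longrightarrow\ \cL^+(0,0;x,1), \]
where $\cL^+$ is the subcritical half-space directed landscape of Dauvergne and
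Zhang \cite{DZ}.
\end{theorem}

We do not treat the $q$-Hahn process with $\nu\ne q$.

\subsection{Duality and the boundary}\label{sec:error}

Let $u(t,n)=\EE[q^{x_n(t)+n}]$. The duality of \cite{BC} gives
\[ \partial_tu(t,n)=Ru(t,n-1)+Lu(t,n+1)-u(t,n)\quad(n\ge1),\qquad u(t,0)=0, \]
with $u(0,n)=1$ for $n\ge1$. Hence $u(t,1)=1-Rt+Rt^2/2+O(t^3)$. The contour
integral of \cite[Proposition 3.11]{BC} solves the same equation on all of
$\Z$, and at $n=1$ it equals $1-Rt+R(1+L)t^2/2+O(t^3)$. It does not vanish at
$n=0$, because for $L>0$ its integrand has an essential singularity at $z=1$.

That formula is correct for another process, indexed by $n\in\Z$, in which the
particles with $n\le0$ come down from $+\infty$. The exclusion process is
obtained by holding these particles at $+\infty$. It is thus a half-space
model. GSE limits are known for half-space models with solvable boundaries
\cite{BR,BBCS,He}, but we know of no such structure here. We proceed as
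follows.
\begin{enumerate}
\item We couple all initial data through the multi-species $q$-Hahn dynamics
\cite{KMMO}, and prove a variational formula with logarithmic error. The
argument is a relative of the second class particle bounds of \cite{BS,ACH}. We
also prove an exponential moment bound modelled on the Rains identity
\cite{EJS,LS}.
\item We extend the moment formulas of \cite{BC} to the process on the line
composed with some auxiliary operators, built from the swap operators of Petrov
\cite{Pet}. We deduce a Fredholm determinant with a Fermi factor, a form used
for other models in \cite{IMS}.
\item We prove Baik--Ben Arous--P\'ech\'e (BBP) limits. The contours come from
a mountain pass argument, so no restriction on $\alpha$ arises.
\item Vir\'ag's characterization theorem \cite{Vir} then identifies the scaling
limit on the line.
\item We compare the half-line process with the process on the line constrained
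at finitely many times. The tail bounds needed near the boundary come from a
bootstrap in the spirit of \cite{GH}.
\end{enumerate}
The results on limiting objects that we quote are stated in Section
\ref{sec:limits}; those of \cite{Vir,DV,DZ} are cited from preprints. Theorem
\ref{thm:bulk} does not use them.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:line} carries
out steps (1) and (2), and Sections \ref{sec:asym}, \ref{sec:sheet} and
\ref{sec:half} carry out steps (3), (4) and (5). Integer parts are omitted when
they play no role, and $C,c$ denote positive constants that may change from
line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{The function $f$}
We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. Put $R'=R(1-q)/q$, $L'=L(1-q)$,
\[ Q(z)=\sum_{k\ge0}\frac{q^kz}{1-q^kz},\qquad \xi(z)=\frac{1-qz}{1-z}. \]
Then $\Phi(z)=R'Q(qz)-L'Q(z)$ is meromorphic on $\mathbb C$, and
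\begin{equation}\label{eq:energy}
\Phi(qz)-\Phi(z)=R(\xi(z)^{-1}-1)+L(\xi(z)-1).
\end{equation}
Given $\alpha$, let $\tau=J(\alpha)-\kappa\alpha/(1-\alpha)$ and
\[ f(z)=\Phi(z)+\kappa\log(1-z)-\tau\log z . \]
The definitions give $f'(\alpha)=f''(\alpha)=0$ and
$(z\partial_z)^3f(\alpha)=-2\sigma^3$. The next lemma is proved in Section
\ref{sec:proofs}.

\begin{lemma}\label{lem:f}
There is $\alpha_0\in(0,1]$, with $\alpha_0<1$ if and only if $L>0$, such that
$\kappa$ decreases from $R-L$ to $0$ on $(0,\alpha_0)$. Let
$\alpha\le\alpha_0$, $\alpha<1$, and put $\rho_*=q^{-1/2}$ if $\kappa>0$ and
$\rho_*=1$ if $\kappa=0$. Then $\sigma>0$, $\tau>0$, and the functions
$\re f(\alpha e^{\ii u})$ and $\re f(\rho_*e^{\ii u})$ are strictly decreasing
in $u\in(0,\pi)$.
\end{lemma}

From now on $\alpha$ is as in this lemma. For a large time $T$ we use the
scales
\[ \e=\frac1{\sigma T^{1/3}},\qquad U=\chi T^{2/3},\qquad \ell=\lceil\log^2T\rceil . \]
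An event is \emph{negligible} if its probability is $O(T^{-A})$ for every $A$.

\subsection{Limiting objects}\label{sec:limits}
For $c\in\R^p$, the BBP distribution function \cite{BBP} is
$F_c(s)=\det(I-\mathsf A_c)_{L^2(s,\infty)}$, where
\[
\mathsf A_c(u,u')=\frac1{(2\pi\ii)^2}\int_{\infty e^{-2\pi\ii/3}}^{\infty e^{2\pi\ii/3}}dw
\int_{\infty e^{-\pi\ii/3}}^{\infty e^{\pi\ii/3}}dz\,
\frac{e^{z^3/3-zu}}{e^{w^3/3-wu'}}\,\frac1{z-w}\prod_{k=1}^p\frac{z-c_k}{w-c_k}.
\]
The $w$ contour passes to the right of all $c_k$, and the $z$ contour lies to
its right. The function $F_c(s)$ is continuous in $(c,s)$, and it equals
$F_{\rm GUE}(s)$ when $p=0$.

Let $\cL$ be the directed landscape \cite{DOV}, and let
$\cS(x,x')=\cL(x,0;x',1)$ be the Airy sheet. We write
$\phi\cdot S\cdot\phi'=\sup_{x,x'}[\phi(x)+S(x,x')+\phi'(x')]$. Given
$a,b\in\R$, $c\in\R^p$ and $1\le p'<p$, let $\mathcal B_k$ be independent
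Brownian motions with variance $2$ and drifts $-2c_k$. Put
\begin{equation}\label{eq:FG}
\begin{aligned}
F(x)&=\max_{a=x_0\ge\dots\ge x_{p'}=x}\ \sum_{k\le p'}\big(\mathcal B_k(x_k)-\mathcal B_k(x_{k-1})\big),\\
G(x')&=\max_{x'=x_{p'}\ge\dots\ge x_p=b}\ \sum_{k>p'}\big(\mathcal B_k(x_k)-\mathcal B_k(x_{k-1})\big),
\end{aligned}
\end{equation}
with $\max\emptyset=-\infty$. These are the pointed edge processes of
\cite{Vir}, reflected in space; the law of $\cS$ is invariant under this
reflection. Below, $F$ and $G$ are independent of the sheets. We use three
known results.

\smallskip
\noindent\textbf{(A)} (\cite[Theorem 2]{Vir}) Let
$S:\R^2\to\R\cup\{-\infty\}$ be a random upper semicontinuous function with
$\sup_uS(u)/(1+|u|)<\infty$. Suppose that $F\cdot S\cdot G$ and
$F\cdot\cS\cdot G$ have the same law for all $F,G$ as in \eqref{eq:FG}. Then
$\phi\cdot S\cdot\phi'$ and $\phi\cdot\cS\cdot\phi'$ have the same law for all
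upper semicontinuous $\phi,\phi':\R\to\R\cup\{-\infty\}$.

\smallskip
\noindent\textbf{(B)} (\cite{BBP,DOV}; see \cite[Sections 1 and 5]{Vir}) With
$x=b-a$, the variable $F\cdot\cS\cdot G+x^2$ has distribution function
$F_{c-x}$, where $c-x=(c_k-x)_k$. This is the limit of Brownian last passage
percolation with $p$ drifted lines, whose law does not depend on the order of
the lines.

\smallskip
\noindent\textbf{(C)} Consider last passage percolation on $\Z^2$ with i.i.d.\
exponential weights, rescaled along the diagonal as in \cite{DZ}. The passage
times converge in law to $\cL$, uniformly on compact sets, and the geodesics
converge with them \cite[Theorems 1.7 and 1.8]{DV}. The geodesic of $\cL$ from
$(0,0)$ to $(0,1)$ is a.s.\ unique, and it leaves $[-u,u]$ with probability at
most $Ce^{-cu^3}$ \cite[Section 12]{DOV}. If paths must stay on one side of the
diagonal, the passage times converge in the same sense to a continuous function
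$\cL^+(x,s;y,t)$, $x,y\ge0$, which satisfies
\[ \cL^+(x,s;y,t)=\max_{z\ge0}\big[\cL^+(x,s;z,r)+\cL^+(z,r;y,t)\big]\qquad(s<r<t); \]
see \cite[Section 1.1]{DZ}, where it is called $\cL^{-\infty}$. Finally,
$\cL^+(0,0;0,1)$ has distribution function $F_{\rm GSE}$ \cite{BBCS}.

\section{The process on the line}\label{sec:line}

\subsection{Graphical construction}
A \emph{height function} is a nonincreasing map $h:\Z\to\Z\cup\{+\infty\}$ that
is finite and constant near $+\infty$. Its \emph{gaps} are the differences
$h(n)-h(n+1)$. For $\sq\in\{q,q^{-1}\}$ and a set $I\subset[1,m]$ of $j\ge1$
integers, put
\[
\mu_\sq\big(S\cap[1,m]=I\big)=\frac{\sq^{\sum_{i\in I}i-j(j+1)/2}}{[j]_{1/\sq}\binom mj_\sq},
\]
where $\binom mj_\sq$ is the Gaussian binomial coefficient. Consistency in $m$
reduces to the identity
$1-\sq^{m+1}=(1-\sq^{m+1-j})+\sq^{m+1-j}(1-\sq^j)$. So $\mu_\sq$ is a
$\sigma$-finite measure on nonempty sets $S$ of positive integers, and
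$\mu_\sq(|S\cap[1,m]|=j)=1/[j]_{1/\sq}$ for $1\le j\le m$.

Give each site $n$ independent Poisson processes of \emph{up-marks} and
\emph{down-marks}, with intensities $R\,dt\,\mu_q(dS)$ and
$L\,dt\,\mu_{1/q}(dS)$. They act, respectively, by
\[
h(n)\mapsto h(n)+\big|S\cap[1,h(n-1)-h(n)]\big|,\qquad
h(n)\mapsto h(n)-\big|S\cap[1,h(n)-h(n+1)]\big|.
\]
Up-marks of size $|S|=j$ occur at rate $r_j$, and $\bar r=\sum_jr_j$ is finite.

Let $h$ be finite. There are a.s.\ arbitrarily distant sites on both sides with
no up-mark during $[s,t]$. Such a site ignores its left neighbour, and if it
lies in the flat part of $h$ it never moves. Between two such sites only
finitely many marks act. This defines the evolution $K_{s,t}h$. If $h$ takes the
value $+\infty$, put $K_{s,t}h=\lim_{M\to\infty}K_{s,t}(h\wedge M)$. Each value
of $K_{s,t}(h\wedge M)$ depends on finitely many values of $h$. So the limit is
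the same for any increasing approximation that agrees with $h$ near $+\infty$,
and $K_{s,t}K_{r,s}=K_{r,t}$.

Let $K^+_{s,t}$ be the evolution on $n\ge1$ when $h(0)$ is held at $+\infty$.
Let $w_y$ equal $+\infty$ on $n<y$ and $0$ on $n\ge y$, and put
\[ d(y,s;n,t)=K_{s,t}w_y(n),\qquad d^+(y,s;n,t)=K^+_{s,t}w_y(n). \]
The exclusion process is then realized by
\[ x_n(t)+n=d^+(1,0;n,t). \]
We drop the times from the notation when they are fixed. The following
properties are checked one mark at a time.

\smallskip
\noindent\textbf{(P1)} The maps $K$ and $K^+$ preserve order and commute with
the addition of constants, and $K\le K^+$ on $n\ge1$. Hence
$Kh(n)\le h(y)+d(y;n)$, we have $d\le d^+$, and both $d$ and $d^+$ satisfy the
triangle inequality.

\smallskip
\noindent\textbf{(P2)} If all gaps of $h$ are at most those of $h'$, the same
holds for $Kh$ and $Kh'$. Applying this to the functions $M(y-\cdot)_+$ and
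letting $M\to\infty$ gives
\begin{equation}\label{eq:quad}
d(y;n)+d(y';n')\le d(y;n')+d(y';n)\qquad(y\le y',\ n\le n').
\end{equation}

\smallskip
\noindent\textbf{(P3)} Information moves to the right only through up-marks. So
given $m$, there is a Poisson variable $N$ of mean $\bar r(t-s)$, depending only
on the marks, with the following property. An inequality between two solutions
on $[m,\infty)$ at time $s$ still holds on $[m+N,\infty)$ at time $t$, whatever
happens to the left of $m$. For instance, $K^+h=Kh$ on $[1+N,\infty)$, and the
flat part of $h$ recedes by at most $N$.

\subsection{An approximate variational formula}

\begin{lemma}\label{lem:two}
Let $h^1,h^2$ be finite height functions with $h^2-h^1$ nonincreasing, and let
$h=h^1\wedge h^2$. Then for all $n$,
\[ \EE\Big[q^{Kh(n)-Kh^1(n)}\big(1-q^{Kh^2(n)-Kh(n)}\big)\Big]\le1. \]
\end{lemma}

\begin{proof}
Let $I$ be a random $j$-element subset of $[1,D]$ with probability proportional
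to $\sq^{\sum_{i\in I}i}$, and let $X_A=|I\cap[1,A]|$. We claim that
\begin{equation}\label{eq:hyper}
\EE[\sq^{X_A}]=1-\lambda+\lambda\sq^A,\qquad \lambda=\frac{1-\sq^j}{1-\sq^D}\in[0,1].
\end{equation}
If $A\in I$, move this element to $1$ and shift the smaller elements up by one.
This bijection shows that
$\EE[\mathbf 1_{A\in I}\,\sq^{X_{A-1}}]=\sq^{A-1}\PP(1\in I)$. Hence
$\EE[\sq^{X_A}]$ is affine in $\sq^A$, and the cases $A=0$ and $A=D$ give
\eqref{eq:hyper}.

By Fatou's lemma we may freeze all sites outside a finite interval, so that the
three functions form a finite Markov chain. By (P2), the gaps of $h$ stay
between those of $h^1$ and $h^2$. Put
\[ \Psi(n)=q^{h(n)-h^1(n)}-q^{h^2(n)-h^1(n)}. \]
Then $\Psi\ge0$ at all times, and $\Psi\le1$ initially.

Condition on the trajectories of $h^1$ and $h^2$. Consider an up-mark at $n$,
and let $m\le m+A\le m+D$ be the gaps of $h^1,h,h^2$ between $n-1$ and $n$. The
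conditioning reveals only the sizes of $S\cap[1,m]$ and $S\cap(m,m+D]$. So the
second set is distributed as $m+I$, with $\sq=q$ and with $j,D$ determined by
the conditioning. The mark increases $h(n)-h^1(n)$ by $X_A$ and $h^2(n)-h^1(n)$
by $X_D$. By \eqref{eq:hyper}, it replaces $\Psi(n)$ on average by
$(1-\lambda)\Psi(n)+\lambda\Psi(n-1)$. In the same way, with $\sq=q^{-1}$, a
down-mark replaces $\Psi(n)$ on average by
$(1-\lambda)\Psi(n)+\lambda\Psi(n+1)$. The weights $\lambda$ do not depend on
$h$. Therefore the conditional expectation of $\Psi(n)$ remains at most $1$ for
all $n$.
\end{proof}

Write $h^{[y]}$ for the function equal to $h$ on $[y,\infty)$ and to $+\infty$
elsewhere.

\begin{proposition}\label{prop:var}
Let $K=K_{s,t}$ with $t-s\le T$, and let $|n|\le T^2$. Let $h$ be constant on
$[T^2,\infty)$ and independent of the marks in $(s,t]$. Outside a negligible
event, uniformly in these data, the following hold.
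\begin{enumerate}
\item[(a)] $\min_{-2T^2\le y\le T^2}[h(y)+d(y;n)]\le Kh(n)+\ell$.
\item[(b)] For $m\le T^2$, we have $Kh^{[m]}(n)=Kh(n)$ unless
$h(y)+d(y;n)\le Kh(n)+\ell$ for some $y<m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $h(y)<\infty$. Then $h^{[y]}=(h(y)+w_y)\wedge h^{[y+1]}$. In each
of these three functions, replace the infinite part by a linear part with gaps
$M$. For large $M$, Lemma \ref{lem:two} applies. Markov's inequality and the
limit $M\to\infty$ give
\[ \PP\Big(Kh^{[y+1]}(n)>Kh^{[y]}(n),\ \ h(y)+d(y;n)\ge Kh^{[y]}(n)+\ell\Big)\le\frac{q^\ell}{1-q}. \]
This is trivial if $h(y)=\infty$. Exclude these events for $|y|\le2T^2$. By
(P3) we may also assume that $Kh^{[-2T^2]}(n)=Kh(n)$. The sequence
$Kh^{[y]}(n)$ is nondecreasing in $y$, and at the first $y$ where it increases
we have $h(y)+d(y;n)\le Kh(n)+\ell$. This proves (b). It also proves (a),
because $h^{[T^2]}=h(T^2)+w_{T^2}$.
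\end{proof}

\subsection{An exponential moment bound}

\begin{lemma}\label{lem:exp}
For $0<\beta<\gamma<1$,
\[ \EE\big[(\beta/\gamma)^{d(y,0;n,t)}\big]\le e^{t(\Phi(\beta)-\Phi(\gamma))}\Big(\frac{1-\beta}{1-\gamma}\Big)^{n-y}. \]
\end{lemma}

\begin{proof}
Run the dynamics on $[-N,N]$, with two changes: $h(-N)$ increases by $j$ at
rate $r_j\gamma^j$, and $h(N)$ decreases by $j$ at rate $l_j\beta^j$. Consider
the measure $\mathcal M(h)=\gamma^{h(-N)}\beta^{-h(N)}$, and put
$v_i=\sum_{j\le h(i)-h(i+1)}(r_j-l_j)$. Compute the inflow at $h$ minus the
outflow, divided by $\mathcal M(h)$. An interior site $i$ contributes
$v_i-v_{i-1}$. The site $-N$ contributes $v_{-N}-\Phi(\gamma)$, and the site
$N$ contributes $\Phi(\beta)-v_{N-1}$. The total is $\Phi(\beta)-\Phi(\gamma)$.
By induction on the number of jumps, the semigroup $P_t$ of this chain satisfies
$\mathcal MP_t\le e^{t(\Phi(\beta)-\Phi(\gamma))}\mathcal M$.

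We have $\mathcal M(h(y)=k)=Z_y(\gamma/\beta)^k$, where
$Z_y=(1-\gamma)^{-N-y}(1-\beta)^{y-N}$. Given $h(y)$, the gaps are independent
and geometric, with parameter $\gamma$ to the left of $y$ and $\beta$ to its
right. Let $h_t$ start from this law with $h_0(y)=0$. Then
\[ Z_y\,\EE\big[(\beta/\gamma)^{h_t(n)}\big]=\mathcal MP_t(h(n)=0)\le e^{t(\Phi(\beta)-\Phi(\gamma))}Z_n . \]
Now $h_0\le w_y$. With probability tending to $1$ as $N\to\infty$, we have
$h_s(N)\le0$ for all $s\le t$, and the left boundary does not influence the
site $n$, by (P3). On this event $h_t(n)\le d(y,0;n,t)$. Let $N\to\infty$.
\end{proof}

\subsection{Moment formulas}
For $a\in(0,1)$ and $0\le j\le m\le\infty$, let
\[ \varphi_a(j|m)=a^j\,\frac{(q;q)_m\,(a;q)_{m-j}}{(aq;q)_m\,(q;q)_{m-j}}. \]
This is the $q$-Hahn distribution with $\mu=a$ and $\nu=aq$. Define a random
height function $h'=B_ah$ from right to left. It equals $h$ near $+\infty$, and
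$h'(n)-h'(n+1)$ is sampled from $\varphi_a(\,\cdot\,|h(n)-h'(n+1))$.

Put $b_m=(aq;q)_m/(q;q)_m$. Then $\sum_{j\ge i}\varphi_a(j|m)=a^ib_{m-i}/b_m$,
and $b_m$ increases to its limit at rate $q^m$. So $\varphi_a(\cdot|m)$ is the
law of $Y\wedge(m-e)$, where $Y$ and $e$ are independent, $\PP(Y\ge i)=a^i$, and
$\PP(e\le i)=b_i/b_m$ for $0\le i\le m$. Iterating, we get
\begin{equation}\label{eq:B}
B_ah(n)=\min_{y\ge n}\big[h(y)-e_y+Y_n+\dots+Y_{y-1}\big].
\end{equation}
Here the $Y_i$ are i.i.d.\ geometric and independent of $h$. The errors satisfy
$e_y\ge0$ and $\PP(e_y>i)\le Cq^i$, and they vanish in the flat part of $h$.

Let $C_j$ be the positively oriented circle with diameter
$[\varepsilon_j,q^{-1/2}]$, where $0<\varepsilon_j<q\varepsilon_{j+1}$ and the
$\varepsilon_j$ are smaller than all parameters $a$ in use. For functions whose
only singularities are at $1$, $1/q$ and these parameters, put
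\[
\langle\psi_1,\dots,\psi_k\rangle=(-1)^kq^{\binom k2}\oint_{C_1}\cdots\oint_{C_k}
\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\prod_{j=1}^k\frac{\psi_j(z_j)\,dz_j}{2\pi\ii z_j}.
\]
A random height function $h\ge0$ \emph{has symbol} $\psi$ if, for all $k$ and
all $n_1\ge\dots\ge n_k$,
\[ \EE\prod_{j=1}^kq^{h(n_j)}=\langle\xi^{n_1}\psi,\dots,\xi^{n_k}\psi\rangle . \]

\begin{proposition}\label{prop:moments}
The function $w_1$ has symbol $1/(1-qz)$. Applying $K_{0,t}$ multiplies the
symbol by $e^{t(\Phi(qz)-\Phi(z))}$, and applying $B_a$ multiplies it by
$(1-z)/(1-z/a)$.
\end{proposition}

\begin{proof}
The method is that of \cite{BCS,Cor,BC}. For $w_1$ and $n_k\le0$, there is no
pole inside $C_k$, so the integral is $0$. For $n_k\ge1$, expand
$C_1,\dots,C_k$ to infinity in turn. Each step picks up only the residue at $0$,
and the integral is $1$.

For the other two claims we use the following rule. Suppose that $y$
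consecutive variables carry the same function $\psi_j$, and multiply the
integrand by a polynomial of degree at most one in each of them. Then
\emph{the integral depends only on the values of this polynomial at the points
$(q^{y-1}z,\dots,qz,z)$.} Indeed, a factor $z_j-qz_{j+1}$ cancels the pole that
separates $C_j$ from $C_{j+1}$. If the remaining factors are symmetric in these
two variables, the integral vanishes by antisymmetry. So $z_j$ may be replaced
by $qz_{j+1}$ in any monomial that contains $z_j$ and not $z_{j+1}$.

\emph{The evolution $K_{0,t}$.} The sums $\sum_{j\le m}r_j(q^{jy}-1)$ and
$\sum_{j\le m}l_j(q^{-jy}-1)$ are symmetric in $(m,y)$. Indeed, they are
constant multiples of $\sum_{j\le m,\,i\le y}q^{\pm ij}$. Hence the moments
solve the backward equation of a $k$-particle system on $\Z$. In this system,
from a site holding $y$ particles, the last $s\le y$ move left at rate $r_s$ and
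the first $s\le y$ move right at rate $l_s$. The rates are bounded and the
range is finite, so solutions of at most exponential growth are unique.

For a block of $y$ variables, at the point $z_j=q^{y-j}z$, telescoping gives
\[
\sum_{s=1}^yr_s\Big(\prod_{j>y-s}\xi(z_j)^{-1}-1\Big)=R\sum_{j=1}^y(\xi(z_j)^{-1}-1),\qquad
\sum_{s=1}^yl_s\Big(\prod_{j\le s}\xi(z_j)-1\Big)=L\sum_{j=1}^y(\xi(z_j)-1).
\]
After multiplication by $\prod_j(1-qz_j)$ and $\prod_j(1-z_j)$ respectively,
both sides are polynomials to which the rule applies. By \eqref{eq:energy}, the
proposed integrals solve the same backward equation as the moments.

\emph{The operator $B_a$.} We use the symmetry
$\sum_j\varphi_a(j|m)q^{jy}=\sum_s\varphi_a(s|y)q^{sm}$ of
\cite[Proposition 1.2]{Cor}. Given $h$ and the values of $h'=B_ah$ to the right
of $n$, it shows that the mean of $q^{yh'(n)}$ is
\[ \sum_{s=0}^y\varphi_a(s|y)\,q^{(y-s)h'(n+1)}\,q^{sh(n)}. \]
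Let $\psi'=\psi\,(1-z)/(1-z/a)$. In the integrals, a block of $y$ copies of
$\xi^n\psi'$ may likewise be replaced by $y-s$ copies of $\xi^{n+1}\psi'$
followed by $s$ copies of $\xi^n\psi$, summed with weights $\varphi_a(s|y)$. By
the rule, this amounts to
\[ (z;q)_y=\sum_{s=0}^y\varphi_a(s|y)\,(q^{s+1}z;q)_{y-s}\,(z/a;q)_s, \]
which is a case of the $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR}.

Apply these two recursions at the sites $n_k,n_k+1,\dots,N$. The terms with no
primed factor agree, because $h$ has symbol $\psi$. The other terms have total
weight $O(e^{-cN})$, since $\varphi_a(y|y)>0$. The corresponding moments are at
most $1$. Also $|\xi|\le1$ on the circle with diameter $[0,q^{-1/2}]$. So, if
the $\varepsilon_j$ are small enough, the corresponding integrals are
$O(e^{cN/2})$. Let $N\to\infty$.
\end{proof}

\subsection{Fredholm determinant formula}
For $0\le p'\le p$ and $n\in\Z$, put
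\begin{gather}
X=\big(B_{a_p}\cdots B_{a_{p'+1}}K_{0,T}B_{a_{p'}}\cdots B_{a_1}w_1\big)(n),\label{eq:X}\\
g(w)=\frac{e^{-T\Phi(w)}}{(1-w)^n(qw;q)_\infty}\prod_{k=1}^p\frac{(w;q)_\infty}{(w/a_k;q)_\infty}.\notag
\end{gather}
The function $1/g$ is analytic in $\{|z|<1/q\}\setminus[1,\infty)$. Fix
$\rho\in(1,1/q)$ that is not a pole of $g$.

Let $Z$ be a closed curve in $\{0<|z|<\rho\}\setminus[1,\infty)$ that winds once
around $0$. Let $W$ be a closed curve in $\{|w|\le\rho\}$ that winds once around
each singularity of $g$ in that disc. Both are piecewise smooth, and they may
cross transversally at finitely many points. For $i,j\ge0$ define
\begin{equation}\label{eq:kernel}
\cK(i,j)=\frac1{(2\pi\ii)^2}\oint_Z\oint_W\frac{g(w)w^j}{g(z)z^{i+1}}\,\frac{dw\,dz}{z-w}
+\frac1{2\pi\ii}\oint_Z\operatorname{ind}_W(z)\,z^{j-i-1}dz,
\end{equation}
where $\operatorname{ind}_W$ is the winding number.

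\begin{proposition}\label{prop:det}
The kernel $\cK$ does not depend on the choice of $Z$ and $W$. For $m\in\R$ and
$\omega(i)=1/(1+q^{m-i})$,
\[ \EE\Big[\frac1{(-q^{X-m};q)_\infty}\Big]=\det(I-\omega\cK)_{\ell^2(\Z_{\ge0})}. \]
\end{proposition}

\begin{proof}
Let $\phi(z)=g(z)/g(qz)$. Then $\phi(0)=1$, and
$\EE[q^{kX}]=\langle\phi,\dots,\phi\rangle$ by Proposition \ref{prop:moments}.
Let $N(j,l)$ be this integral with $j+l$ variables, where the first $j$ contours
are replaced by the negatively oriented circle $|z|=q^{-1/2}$. Moving the next
contour across $0$ gives $N(j+1,l)=q^jN(j,l)-N(j,l+1)$. Hence
$N(k,0)=\EE\prod_{i=0}^{k-1}(q^i-q^X)$.

As in \cite[Section 3.2]{BCS}, we use the symmetrization identity
\[ \sum_{\varsigma\in S_k}\prod_{i<j}\frac{z_{\varsigma(i)}-qz_{\varsigma(j)}}{z_{\varsigma(i)}-z_{\varsigma(j)}}=\frac{(q;q)_k}{(1-q)^k} \]
and the Cauchy determinant. They give
\[ N(k,0)=\frac{(q;q)_k}{k!}\oint\cdots\oint\det\Big[\frac1{z_i-qz_j}\Big]_{i,j=1}^k\prod_{j=1}^k\frac{\phi(z_j)\,dz_j}{2\pi\ii}, \]
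where we may take all contours to be $|z|=\rho$, positively oriented.

Let $\Pi$ be the projection from $L^2(|z|=\rho)$ onto the Hardy space of the
disc, and let $D\psi(z)=\psi(qz)$. Multiply the last display by
$\zeta^k/(q;q)_k$ and sum over $k$. The $q$-binomial theorem and analytic
continuation give, for $\zeta>0$,
\[
\EE\,\frac{(-\zeta;q)_\infty}{(-\zeta q^X;q)_\infty}=\det(I+\zeta D\,\Pi\phi)
=\det\big(I+\zeta(\Pi g)(Dg^{-1})\big)=\det(I+\zeta Dg^{-1}\Pi g).
\]
The determinants are on the Hardy space. We used $\phi D=gDg^{-1}$ and the fact
that $Dg^{-1}$ is trace class, which holds because $q\rho<1$.

Write $e_j(z)=z^j$. By the residue theorem, for $z\in Z\setminus W$,
\[ \Pi(ge_j)(z)=\frac1{2\pi\ii}\oint_W\frac{g(w)w^j}{w-z}\,dw+(1-\operatorname{ind}_W(z))\,g(z)z^j. \]
So the $i$th Taylor coefficient of $g^{-1}\Pi(ge_j)$ is $\delta_{ij}-\cK(i,j)$,
for any $Z$ and $W$. In the basis $(e_j)$ we have $D=\operatorname{diag}(q^i)$.
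Factor out $\det(I+\zeta D)=(-\zeta;q)_\infty$ and take $\zeta=q^{-m}$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asym}

\subsection{The BBP limit}

\begin{theorem}\label{thm:bbp}
Let $n=\kappa T+(x+o(1))U$ and $a_k=\alpha e^{-\e c_k}$. Assume that $p=0$ if
$\kappa>0$. Then the variable \eqref{eq:X} satisfies
\[ \lim_{T\to\infty}\PP\Big(-\e\Big(X-J(\alpha)T+\frac{\alpha n}{1-\alpha}\Big)+x^2\le s\Big)=F_{c-x}(s). \]
\end{theorem}

Fix $\rho\in(\rho_*,1/q)$. If $\kappa=0$, take $\rho$ so close to $1$ that
$(1,\rho]$ contains no point $\alpha q^{-j}$. We build each contour from a path
in the upper half of the disc $|z|<\rho$, real only at its ends, and the complex
conjugate of this path. A \emph{$Z$-contour} joins $(0,1)$ to the negative axis.
A \emph{$W$-contour} joins $(0,\alpha]$ to $(1,\rho)$. Put
$\Lambda_\delta(z)=\re f(z)-\delta\log|z|$. The next lemma is proved in Section
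\ref{sec:proofs}.

\begin{lemma}\label{lem:contours}
\textup{(i)} There are a $Z$-contour
$Z_0\subset\{q^{1/8}\alpha\le|z|\le\alpha\}$ and a $W$-contour
$W_0\subset\{|w|\ge\alpha\}$ with the following properties. They leave $\alpha$
along segments of angles $\pm2\pi/3$ and $\pm\pi/3$, respectively. Except at
$\alpha$, we have $\Lambda_0<\Lambda_0(\alpha)$ on $Z_0$ and
$\Lambda_0>\Lambda_0(\alpha)$ on $W_0$.

\textup{(ii)} For all $\delta,\eta>0$ there are a polygonal $Z$-contour and a
polygonal $W$-contour with $\max_Z\Lambda_\delta<\min_W\Lambda_\delta+\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bbp}]
Let $m=J(\alpha)T-\alpha n/(1-\alpha)-(s-x^2)/\e$, so that $m/T\to\tau$. The
event in the theorem is $\{X\ge m\}$. The function
$u\mapsto1/(-q^u;q)_\infty$ is a distribution function, $F_{c-x}$ is
continuous, and $\e\to0$. So it suffices to prove that
$\det(I-\omega\cK)\to F_{c-x}(s)$.

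For each index $i$ we choose contours $Z_i,W_i$ and a number $\Xi_i>0$, and we
evaluate $\cK(i,j)$ on $Z_i\times W_j$. Put
\[
A_i(z)=\frac{\omega(i)^{1/2}}{\Xi_i|g(z)z^i|},\qquad
A'_j(w)=\omega(j)^{1/2}\,\Xi_j|g(w)w^j|,\qquad
\tilde\cK(i,j)=\sqrt{\omega(i)\omega(j)}\,\frac{\Xi_j}{\Xi_i}\,\cK(i,j).
\]
The kernels $\tilde\cK$ and $\omega\cK$ have the same principal minors. Let
$\delta_0>0$ be small.

\emph{Indices $i\le m+\delta_0T$.} Write $w=\alpha e^{-\e v}$. By Taylor's
formula there is $\Xi=\Xi(T)>0$ such that, for fixed $v$,
\begin{equation}\label{eq:taylor}
\Xi\,g(w)w^m\longrightarrow e^{-v^3/3+xv^2+(s-x^2)v}\prod_{k=1}^p\frac1{v-c_k}.
\end{equation}
Fix $b>\max(0,c_1,\dots,c_p)$. Take $Z_i=e^{-(b+2)\e}Z_0$, $W_i=e^{-b\e}W_0$ and
$\Xi_i=\Xi\,\varrho^{m-i}$, where $\varrho=\alpha e^{-(b+1)\e}$.

On $W_i$, Taylor's formula bounds $|\Xi g(w)w^m|$ by $Ce^{-c|v|^3}$ in a small
fixed neighbourhood of $\alpha$. Lemma \ref{lem:contours}(i) bounds it by
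$e^{-cT}$ elsewhere. The same bounds hold for the reciprocal on $Z_i$. Put
\[ \theta_i=e^{-\e(m-i)}\quad(i\le m),\qquad\theta_i=q^{(i-m)/4}\quad(i>m). \]
We claim that $A_i$ and $A_i'$ are at most $C\theta_ie^{-c|v|^3}$ near $\alpha$,
and at most $\theta_ie^{-cT/2}$ elsewhere. For $i\le m$ this follows from
$|z|\le e^{-\e}\varrho$ and $|w|\ge e^{\e}\varrho$. For $i>m$, use
$\omega(i)\le q^{i-m}$. The ratio $\varrho/|z|$ is at most $q^{-1/4}$, and so is
$|w|/\varrho$ near $\alpha$. On the rest of $W_i$ we have
$(|w|/\varrho)^{i-m}\le e^{cT/2}$ if $\delta_0$ is small.

If $i$ and $j$ are both in this range, the second term of \eqref{eq:kernel}
vanishes, and we obtain $|\tilde\cK(i,j)|\le C\e\,\theta_i\theta_j$. Now let
$i=m-u/\e$ and $j=m-u'/\e$ with $u,u'>0$ fixed. By \eqref{eq:taylor}, dominated
convergence and the shift $v\mapsto v+x$, the kernel $\e^{-1}\tilde\cK(i,j)$
converges to a conjugate of $\mathsf A_{c-x}(s+u,s+u')$.

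\emph{Indices $i>m+\delta_0T$.} Let $\delta=i/T-\tau$. On compact sets that
avoid $0$, $1$ and the points $\alpha q^{-j}$, we have
$\log|g(w)w^i|=-T\Lambda_\delta(w)+o(T)$ in the disc $|w|\le\rho$.

For $\delta$ above a large constant $\delta_1$, take $W_i=\{|w|=\rho\}$ and
$Z_i=\{|z|=\rho'\}$, with $q\rho<\rho'<1$. For
$\delta\in[\delta_0/2,\delta_1]$, use Lemma \ref{lem:contours}(ii) with
$\eta=\delta_0\log(1/q)/8$. By compactness, finitely many pairs of contours
suffice. After a small perturbation, all these curves avoid the points
$\alpha q^{-j}$, and they are transversal to each other and to $Z_0$ and $W_0$.
In both cases the factor $\omega(i)\le q^{i-m}$ gives
$\sup_{Z_i}A_i\cdot\sup_{W_i}A_i'\le e^{-2c(i-m)}$. Choose $\Xi_i$ so that both
suprema are at most $e^{-c(i-m)}$.

Suppose that $i$ or $j$ is in this range. By transversality, the first term of
\eqref{eq:kernel} contributes at most $C\sup A_i\sup A'_j$ to
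$|\tilde\cK(i,j)|$. For $i=j$, the second term contributes at most
$C\omega(i)$. For $i\ne j$, it can be integrated explicitly between the crossing
points, and it contributes at most $C\sum_{z\in Z_i\cap W_j}A_i(z)A_j'(z)$.

\emph{Conclusion.} We have shown that $|\tilde\cK(i,j)|\le C\lambda_i\lambda_j$,
where $\lambda_i=\e^{1/2}\theta_i$ in the first range and
$\lambda_i=e^{-c(i-m)/2}$ in the second. Now $\sum_{i\le m}\lambda_i^2=O(1)$ and
$\sum_{i>m}\lambda_i^2=O(\e)$. Hadamard's inequality and dominated convergence
show that the Fredholm series converges to $F_{c-x}(s)$.
\end{proof}

\subsection{Proofs of the lemmas about $f$}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:f}]
Let $\mathsf p(z)=z/(1-z)^2$ and $P(z)=zQ'(z)=\sum_{k\ge0}\mathsf p(q^kz)$. Since
$z/(1-z)=Q(z)-Q(qz)$, for $|z|<1$ we have
\[ H(z):=zf'(z)=R'P(qz)-L'P(z)-\kappa\int_q^1P(sz)\,\frac{ds}s-\tau . \]
Put $\mathsf b(x)=x\mathsf p'(x)=\sum_nn^2x^n$ and
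$B(x)=xP'(x)=\sum_k\mathsf b(q^kx)$. Suppose that $\kappa(\alpha)\ge0$. The
equation $H'(\alpha)=0$ reads
$R'B(q\alpha)=L'B(\alpha)+\kappa\int_q^1B(s\alpha)\,ds/s$. Hence
\begin{equation}\label{eq:ratio}
R'A(q\alpha)-L'A(\alpha)-\kappa\int_q^1A(s\alpha)\,\frac{ds}s>0
\quad\text{if $A/B$ is strictly decreasing on $(0,1)$.}
\end{equation}
The series $\mathsf b$ and $B$ have positive coefficients, so their logarithms
are strictly convex in $\log x$.

First take $A(x)=-xB'(x)$ in \eqref{eq:ratio}. This gives $\sigma^3>0$, that is
$\kappa'(\alpha)<0$, whenever $\kappa(\alpha)\ge0$. We have $\kappa(0)=R-L$. As
$\alpha\to1$, $\kappa\to-\infty$ if $L>0$, while $\kappa\downarrow0$ if $L=0$.
This gives $\alpha_0$. Also $\tau(0)=0$ and
$\tau'(\alpha)=-\kappa'(\alpha)\alpha/(1-\alpha)$, so $\tau>0$.

Next, $\partial_u\re f(re^{\ii u})=-\im H(re^{\ii u})$. So we must show that
$\im H>0$ on the two upper half-circles. For $x,u$ in the relevant range,
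\[ \im\mathsf p(xe^{\ii u})=\mathsf b(x)\,\psi(x)\sin u,\qquad\psi(x)=\frac{(1-x)^4}{|1-xe^{\ii u}|^4}, \]
and $\psi$ is strictly decreasing on $(0,1)$. Take $A(x)=\im P(xe^{\ii u})$.
Then $A/(B\sin u)$ is the average of the numbers $\psi(q^kx)$ with weights
proportional to $\mathsf b(q^kx)$. When $x$ increases, each number decreases.
Moreover, by log-convexity of $\mathsf b$, the weights shift towards small $k$,
where the numbers are smaller. So $A/B$ is strictly decreasing, and
\eqref{eq:ratio} gives $\im H(\alpha e^{\ii u})>0$.

For $w=\rho_*e^{\ii u}$, write
\[ H(w)=(R'-L')P(qw)-L'\mathsf p(w)-\kappa\frac w{1-w}-\tau . \]
If $\kappa=0$, then $\mathsf p(w)$ is real and $\im P(qw)>0$, so we are done. Let
$\kappa>0$. Then $\im\mathsf p(w)<0$. Put $\lambda=-\frac12\log q$ and
$\lambda_k=(2k-1)\lambda$. We have
\[
\im\frac w{1-w}=\frac{\sin u}{2(\cosh\lambda-\cos u)},\qquad
\im P(qw)=\frac{\sin u}2\sum_{k\ge1}\frac{\sinh\lambda_k}{(\cosh\lambda_k-\cos u)^2}.
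\]
Let $\gamma=\cos u/\cosh\lambda$ and $D_k=\cosh(2k\lambda)-\gamma$. Then
\[
D_{k-1}D_k=(\cosh\lambda_k-\cos u)^2+(1-\gamma^2)\sinh^2\lambda,\qquad
D_k-D_{k-1}=2\sinh\lambda_k\sinh\lambda .
\]
So the $k$th term of the sum is at least
$(D_{k-1}^{-1}-D_k^{-1})/(2\sinh\lambda)$. Summing gives
\[ \im P(qw)\ge\frac{1+q}{2(1-q)}\,\im\frac w{1-w}. \]
Finally,
$(R'-L')\frac{1+q}{2(1-q)}=\frac{1+q}{2q}(R-qL)>R-L>\kappa$. Hence $\im H(w)>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contours}]
For small $\varepsilon>0$, let
$\Omega=\{\varepsilon\le|w|\le\rho_*,\ |w-1|\ge\varepsilon\}$. The function
$\Lambda_\delta$ is harmonic near $\Omega$ and symmetric under conjugation. Let
$\Gamma$ be the part of $\partial\Omega$ other than the circle
$|w|=\varepsilon$. On the circle $|w-1|=\varepsilon$ we have
\[ \Lambda_\delta(w)=L'\re\frac1{w-1}+\text{const}+O(\varepsilon). \]
Together with Lemma \ref{lem:f}, this gives an \emph{exit property}. From any
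point of $\Gamma$, one can reach $(1,\rho)$ along the circles $|w|=\rho_*$ and
$|w-1|=\varepsilon$, while $\Lambda_\delta$ drops by at most $O(\varepsilon)$.
Below, all paths are reflected into the upper half-plane and perturbed slightly.

(i) Near $\alpha$ we have $f(z)-f(\alpha)\sim-c(z-\alpha)^3$. To get $Z_0$, take
the circle $|z|=\alpha$ and modify it near $\alpha$, inside the sectors where
$\Lambda_0<\Lambda_0(\alpha)$. For $W_0$, follow a short segment of angle
$\pi/3$ to a point $w_1$, and write $\Lambda_0(w_1)=\Lambda_0(\alpha)+3\eta$.
Consider the component of $w_1$ in
$\Omega\cap\{\Lambda_0>\Lambda_0(\alpha)+2\eta\}$. It does not meet the circle
$|w|=\alpha$, by Lemma \ref{lem:f}. By the maximum principle it meets $\Gamma$.
If $\varepsilon$ is small, the exit property completes the path within
$\{\Lambda_0>\Lambda_0(\alpha)+\eta\}$.

(ii) The upper half of $\Omega$ is a topological rectangle. Two opposite sides
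are the segments $[\varepsilon,1-\varepsilon]$ and $[-\rho_*,-\varepsilon]$. The
other two are the arc $|w|=\varepsilon$ and a side $\Gamma'$ contained in
$\Gamma\cup(1,\rho)$. Let $\lambda$ be the supremum of the levels $\lambda'$ for
which the arc is joined to $\Gamma'$ within $\{\Lambda_\delta>\lambda'\}$.

By planar duality, the two segments are joined within
$\{\Lambda_\delta<\lambda+\eta/3\}$. This gives $Z$. The arc is joined to
$\Gamma'$ within $\{\Lambda_\delta>\lambda-\eta/3\}$. Extend this path along the
arc to the point $\varepsilon$, and at its other end by the exit property. Both
extensions lose only $O(\varepsilon)$, so for small $\varepsilon$ this gives
$W$.
\end{proof}

\section{The scaling limit on the line}\label{sec:sheet}

Define the centred distance
\[ \Delta(y,s;n,t)=d(y,s;n,t)-J(\alpha)(t-s)+\frac\alpha{1-\alpha}(n-y), \]
and define $\Delta^+$ from $d^+$ in the same way. Both satisfy the triangle
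inequality. By Theorem \ref{thm:bbp} with $p=0$, there is $C_0$ such that, for
large $T$,
\begin{equation}\label{eq:half}
\PP\big(\e\Delta(y,0;n,t)\le C_0\big)\ge\tfrac12\qquad\text{if }T\le t\le2T\text{ and }|n-y-\kappa t|\le2U.
\end{equation}
Next, write $n-y=\kappa t+xU$, and apply Lemma \ref{lem:exp} with
$\beta=\alpha e^{b'\e}$ and $\gamma=\beta e^{\e}$. Taylor's formula gives
\[ \log\EE\big[e^{-\e\Delta(y,0;n,t)}\big]\le t\big(f(\beta)-f(\gamma)\big)+(2b'+1+o(1))\,x, \]
where the $o(1)$ does not depend on $x$. The first term is bounded for
$t\le3T$. Choose the sign of $b'$ opposite to that of $x$. For every $b>0$, all
large $T$ and all $t\le3T$, we obtain
\begin{equation}\label{eq:chernoff}
\EE\big[e^{-\e\Delta(y,0;n,t)}\big]\le C_b\,e^{-b|n-y-\kappa t|/U}.
\end{equation}

For the rest of this section $L>0$ and $\alpha=\alpha_0$, so that $\kappa=0$.
Put $S_T(y/U,n/U)=-\e\Delta(y,0;n,T)$, and $S_T=-\infty$ off the lattice.

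\begin{lemma}\label{lem:growth}
For every $b>0$, the variables
$\Theta^b_T=\sup_{x,x'}\big[S_T(x,x')+b|x-x'|-|x|\big]$ are tight from above as
$T\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $S_T>u$ somewhere in $[i,i+1]\times[j,j+1]$, and select such a
point. The marks before time $0$ and after time $T$ are independent of this
choice. By \eqref{eq:half} and the triangle inequality,
$-\e\Delta(iU,-T;jU,2T)\ge u-2C_0$ with conditional probability at least $1/4$.
So by \eqref{eq:chernoff}, the event has probability at most
$Ce^{-u-(b+1)|i-j|}$. Take $u=u_0+|i|-b|i-j|$ and sum over $i,j\in\Z$.
\end{proof}

The space of upper semicontinuous functions $\R^2\to[-\infty,+\infty]$ is
compact for hypograph convergence. Convergence $S_T\to S$ means two things:
$\limsup S_T(u_T)\le S(u)$ whenever $u_T\to u$, and for each $u$ there is a
sequence $u_T\to u$ with $S_T(u_T)\to S(u)$. Below we pass to subsequences and
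use Skorokhod's representation, so that all tight quantities converge a.s. Each
limit $S$ inherits the bounds of Lemma \ref{lem:growth}.

\begin{proposition}\label{prop:sheet}
Let $S$ be a subsequential limit in law of $S_T$. Then
$\phi\cdot S\cdot\phi'$ and $\phi\cdot\cS\cdot\phi'$ have the same law for all
upper semicontinuous $\phi,\phi'$. Moreover, $S_T(u_T)\to S(u)$ in probability
for all deterministic lattice points $u_T\to u$.
\end{proposition}

\begin{proof}
Fix $F,G$ as in \eqref{eq:FG}. Consider the variable $X$ of \eqref{eq:X}, with
$a_k=\alpha e^{-\e c_k}$, started from $w_{aU}$ and evaluated at $bU$. Define
$F_T$ and $G_T$ on the lattice as in \eqref{eq:FG}, with each increment of
$\mathcal B_k$ replaced by the corresponding sum of the variables
$-\e(Y_i-\alpha/(1-\alpha))$ attached to $B_{a_k}$ in \eqref{eq:B}.

These sums have variance $2+o(1)$ and mean $2c_k+o(1)$ per unit of rescaled
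length. So $F_T\to F$ and $G_T\to G$, uniformly on compact subsets of their
half-lines. By Kolmogorov's maximal inequality, $F_T$ and $G_T$ grow at most
linearly, with tight constants. They are independent of $S_T$.

By (P3), outside a negligible event, $X$ involves only sites in
$[-2T^2,T^2]$. There, all errors $e_y$ in \eqref{eq:B} are at most $\ell$. So
(P1), Proposition \ref{prop:var}(a) and a union bound give
\[ -\e\Big(X-J(\alpha)T+\frac{\alpha(b-a)U}{1-\alpha}\Big)=F_T\cdot S_T\cdot G_T+O(\e\ell). \]
By Theorem \ref{thm:bbp} and (B), $F_T\cdot S_T\cdot G_T$ converges in law to
$F\cdot\cS\cdot G$.

On the quadrant $x\le a$, $x'\ge b$ we have $|x-x'|\ge|x|+|x'|-C$. So Lemma
\ref{lem:growth} confines the supremum to a compact set, with probability close
to $1$. Let $M(a,b)=F\cdot S\cdot G$, and let $M^\circ(a,b)$ be the same
supremum over the open quadrant. Hypograph convergence gives
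\[ M^\circ(a,b)\le\liminf F_T\cdot S_T\cdot G_T\le\limsup F_T\cdot S_T\cdot G_T\le M(a,b). \]
Using the same Brownian motions for all $a$ and $b$, we also have
$M(a,b)\le M^\circ(a+\delta,b-\delta)+o(1)$ as $\delta\to0$. The law in (B) is
continuous in $(a,b)$. Hence $M(a,b)$ has this law, and (A) gives the first
claim.

In particular $S(u)$ has the law of $\cS(u)$. By Theorem \ref{thm:bbp}, this is
also the limit law of $S_T(u_T)$. Since $\limsup S_T(u_T)\le S(u)$ a.s., the
second claim follows.
\end{proof}

For $N$ a power of $2$, $x\ge0$ and $n\ge0$, define
\begin{align*}
V_N(x)&=\sup_{x_1,\dots,x_{N-1}\ge0}\ \sum_{i=1}^N\cL\Big(x_{i-1},\frac{i-1}N;x_i,\frac iN\Big),&&x_0=0,\ x_N=x,\\
D_N(n,T)&=\min_{y_1,\dots,y_{N-1}\ge0}\ \sum_{i=1}^N\Delta\Big(y_{i-1},\frac{(i-1)T}N;y_i,\frac{iT}N\Big),&&y_0=0,\ y_N=n.
\end{align*}
By the triangle inequality for $\cL$, the variables $V_N(x)$ decrease to a limit
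$V(x)$.

\begin{proposition}\label{prop:trotter}
If $n/U\to x$, then $-\e D_N(n,T)\Rightarrow V_N(x)$, and the minimizers $y_i/U$
are tight.
\end{proposition}

\begin{proof}
Along a subsequence, the $N$ rescaled sheets converge to independent limits
$S^1,\dots,S^N$. Each satisfies Proposition \ref{prop:sheet}, rescaled to time
$1/N$. The minimizers are tight by Lemma \ref{lem:growth} with $b=N+1$.

Let $M$ be the supremum defining $V_N(x)$, with the $S^i$ in place of the
increments of $\cL$. Let $M_E$ be the supremum over $x_i$ in a finite set
$E\subset[0,\infty)$. Hypograph convergence gives $\limsup(-\e D_N)\le M$. The
second part of Proposition \ref{prop:sheet} gives $-\e D_N\ge M_E-o(1)$ in
probability.

Given all sheets but $S^i$, both $M$ and $M_E$ have the form
$\phi\cdot S^i\cdot\phi'$. The functions $\phi,\phi'$ are upper semicontinuous
and never $+\infty$, by the growth bounds. So we may replace the $S^i$ by Airy
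sheets, one at a time, without changing the law of $M$ or of $M_E$. Hence $M$
has the law of $V_N(x)$. By continuity of the Airy sheet, $M_E$ converges to
this law as $E$ increases to a dense set. The result follows.
\end{proof}

\section{The process on the half-line}\label{sec:half}

\subsection{Away from the boundary}

\begin{lemma}\label{lem:local}
Let $u\ge1$, $y=\lceil2uU\rceil$ and $n=y+\kappa T+O(1)$. Then
\[ \limsup_{T\to\infty}\PP\big(d^+(y,0;n,T)\ne d(y,0;n,T)\big)\le Ce^{-u}. \]
If $\kappa=0$, the same bound holds for the event that
$d^+(y',0;n',T)\ne d(y',0;n',T)$ for some $y',n'\in[y,T]$. Both bounds remain
valid when all positions are translated to the right.
\end{lemma}

\begin{proof}
The last sentence follows from (P1), since moving the boundary away only lowers
$d^+$. Below, $s$ ranges over the integers in $[0,T)$.

\emph{Step 1.} Suppose that $\e\Delta(y,0;z,s)\le u$ for some $z<\ell$ and some
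$s$. Take the first such $s$, and then the largest such $z$. We have
$z-y-\kappa s\le-uU$. By \eqref{eq:half} and the Markov property, with
conditional probability at least $1/2$ there is an integer $i\ge u$ with
\[ \e\Delta(y,0;\,y+2\kappa T-iU,\,2T)\le u+C_0. \]
By \eqref{eq:chernoff} with $b=2$, summed over $i$, this has probability at most
$Ce^{-u}$. The event that $\e\Delta(z,s;n,T)\le u$ for some $z<\ell$ and some
$s$ is treated in the same way. Here we take the last such $s$ and extend
backwards to time $-T$. Finally,
$\PP(\e\Delta(y,0;n,T)>u)\to F_{\rm GUE}(-u)\le Ce^{-u}$.

Since $1/\e\gg\ell$, with probability at least $1-Ce^{-u}-o(1)$ we have
\begin{equation}\label{eq:margin}
d(y,0;z,s)+d(z,s;n,T)>d(y,0;n,T)+2\ell\qquad\text{for all }z<\ell\text{ and all }s.
\end{equation}

\emph{Step 2.} Let $\kappa=0$ and $n=y$. By Proposition \ref{prop:var}(a), for
each $s$ there is $z^*$ with
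\[ d(y,0;z^*,s)+d(z^*,s;y,T)\le d(y,0;y,T)+\ell. \]
By \eqref{eq:margin}, $z^*\ge\ell$. For $z<\ell$ and $y',n'\ge y$, inequality
\eqref{eq:quad} gives
\begin{align*}
d(y',0;z,s)+d(y,0;z^*,s)&\ge d(y,0;z,s)+d(y',0;z^*,s),\\
d(z,s;n',T)+d(z^*,s;y,T)&\ge d(z,s;y,T)+d(z^*,s;n',T).
\end{align*}
Add these and use the triangle inequality. This shows that \eqref{eq:margin}
holds for $(y',n')$, with $\ell$ in place of $2\ell$.

\emph{Step 3.} Suppose that \eqref{eq:margin} holds for a pair $(y,n)$, with
$\ell$ in place of $2\ell$. Define $h_0=w_y$ and
$h_{s+1}=K_{s,s+1}h_s^{[\ell]}$. Then $h_s\ge d(y,0;\cdot,s)$. By Proposition
\ref{prop:var}(b) and induction on $s$,
\[ K_{s,T}h_s^{[\ell]}(n)=K_{s,T}h_s(n)=d(y,0;n,T). \]
By (P3), the maps $K^+$ and $K$ agree on $[\ell,\infty)$ over each unit time
interval. Hence $d^+(y,0;\cdot,s)\le h_s^{[\ell]}$ for all $s$, and the last
value of $s$ gives $d^+(y,0;n,T)\le d(y,0;n,T)$. We have discarded only
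polynomially many negligible events.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
We have $x_n(t)-\pi t=\Delta^+(1,0;n,t)+O(1)$. Since $\Delta^+\ge\Delta$,
Theorem \ref{thm:bbp} gives one bound. For the other, let $t_j=t^{(3/4)^j}$ and
$n_j=\lfloor\kappa t_j\rfloor$. Then
\[ \Delta^+(1,0;n,t)\le\Delta^+(1,0;n_4,t_4)+\sum_{j=0}^3\Delta^+(n_{j+1},t_{j+1};n_j,t_j). \]
The value $d^+(1,0;n_4,t_4)$ is at most the total size of the up-marks at $n_4$.
So the first term is $O(t_4)=o(t^{1/3})$ in probability. Since
$n_{j+1}/t_j^{2/3}\to\infty$, Lemma \ref{lem:local} lets us replace $\Delta^+$ by
$\Delta$ in the sum, with probability tending to $1$. By Theorem \ref{thm:bbp},
the terms with $j\ge1$ are $o(t^{1/3})$ in probability. The term $j=0$, divided
by $-\sigma t^{1/3}$, converges in law to $F_{\rm GUE}$.
\end{proof}

\subsection{Near the boundary}
From now on $L>0$ and $\alpha=\alpha_0$. Call a segment from $y$ to $n$, of
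duration $t$, \emph{regular} if $t\ge1$, $|n-y|\le t^{2/3}$ and
$\min(y,n)\ge t^{2/3}$.

\begin{lemma}\label{lem:tail}
There is $u_1$ such that, for all regular segments and all $u>0$,
\begin{equation}\label{eq:tail}
\PP\big(\Delta^+(y,0;n,t)>ut^{1/3}\big)\le(u_1/u)^4.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Bounded $t$.} If $n\ge y$, then $d^+$ is at most the total size of the
up-marks at $n$, which has an exponential tail. Let $n=y-1$. Since
$l_j\ge L(1-q)$, as long as the gap between $n$ and $y$ is at least $i$, it
jumps below $i$ at rate at least $iL(1-q)$. Once this has happened, the height
at $n$ is at most $i$ plus the total size of the up-marks at $n$ and $y$. So
$d^+$ again has an exponential tail. For $n<y-1$, use the triangle inequality
with $y-n$ unit steps, each of duration at least $1$.

\emph{Tightness.} For fixed $N\ge2$ and large $t$, a regular segment splits into
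$N$ regular segments of duration $t/N$. All of them are at distance at least
$N^{2/3}(t/N)^{2/3}$ from the boundary. By Lemma \ref{lem:local},
$\Delta^+=\Delta$ on each of them with probability at least
$1-CNe^{-cN^{2/3}}-o(1)$. On each, $\Delta/t^{1/3}$ is tight by Theorem
\ref{thm:bbp}. As $N$ is arbitrary, $\Delta^+/t^{1/3}$ is tight from above over
all regular segments.

\emph{Bootstrap.} Take $N=2^{15}$ and $\eta=N^{-8}/512$. Let $t_0$ be such that
the splitting is possible for $t\ge t_0$. Choose $u_1$ so that \eqref{eq:tail}
holds for $t\le t_0$, and so that $\PP(\Delta^+>u_1t^{1/3})\le\eta$ for all
regular segments. Then \eqref{eq:tail} holds for all $t$ when
$(u_1/u)^4\ge\eta$.

For larger $u$, assume \eqref{eq:tail} for duration $t/N$. The $N$ pieces are
independent. If their sum exceeds $ut^{1/3}$, then either one of them exceeds
$ut^{1/3}/2$, or two of them exceed $ut^{1/3}/(2N)$. This has probability at
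most
\[ 16N^{-1/3}(u_1/u)^4+256N^{22/3}(u_1/u)^8\le(u_1/u)^4. \]
The lemma follows by induction on the scale of $t$.
\end{proof}

\begin{proposition}\label{prop:V}
If $n\ge1$ and $n/U\to x\ge0$, then $-\e\Delta^+(1,0;n,T)\Rightarrow V(x)$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Split $[0,T]$ into $N$ equal intervals. On each, use
$K^+\ge K$ and Proposition \ref{prop:var}(a), with heights extended by $+\infty$
on the sites $\le0$. Outside a negligible event, $\Delta^+(1,0;n,T)+N\ell$ is at
least a variable distributed as $D_N(n-1,T)$. By Proposition
\ref{prop:trotter},
\[ \limsup_{T\to\infty}\PP\big(-\e\Delta^+(1,0;n,T)\ge s\big)\le\PP(V_N(x)\ge s). \]
As $N\to\infty$, the right side tends to $\PP(V(x)\ge s)$.

\emph{Lower bound.} Fix a small $\delta>0$, and let $m=4^j\in[\delta U,4\delta U)$.
For each $i<j$, go from $4^i$ to $4^{i+1}$ by three regular segments of duration
$8^i$. This leads from $1$ to $m$ in a time $t_1\le m^{3/2}$. Put
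$T'=T-2t_1-m^{3/2}$ and $n'=\lfloor x\chi T'^{2/3}\rfloor$. If $\delta$ is small
and $T$ is large, then $|n-1-n'|\le m$.

We travel from $(1,0)$ to $(n,T)$ in four stages:
\begin{enumerate}
\item from $1$ to $m$, as above;
\item from $m$ to $m+n'$, in time $T'$;
\item from $m+n'$ to $m+n-1$, by one regular segment of duration $m^{3/2}$;
\item from $m+n-1$ to $n$, by the segments of stage (1), reversed and translated
by $n-1$.
\end{enumerate}
Let $E$ be the sum of the positive parts of $\Delta^+$ over all segments in
stages (1), (3) and (4). By Lemma \ref{lem:tail},
\[ \EE[\e E]\le C\e\sum_{i\le j}2^i\le C\delta^{1/2}. \]
Split stage (2) into $N$ equal time intervals. With probability at least
$1-CNe^{-c\delta N^{2/3}}-o(1)$, Lemma \ref{lem:local} gives $d^+=d$ on each of
them, for all endpoints in $[m,T'/N]$. The minimizers in Proposition
\ref{prop:trotter} are of order $U$. So, up to a further $o(1)$ in probability,
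stage (2) costs at most a variable distributed as $D_N(n',T')$.

Now $T'/T=1-O(\delta^{3/2})$ and $V_N\ge V$. Let $T\to\infty$, then
$N\to\infty$, and then $\delta\to0$. We obtain
\[ \liminf_{T\to\infty}\PP\big(-\e\Delta^+(1,0;n,T)>s\big)\ge\PP(V(x)>s). \qedhere \]
\end{proof}

\subsection{Identification of the limit}
Dauvergne and Zhang expect $\cL^+$ to be obtained from $\cL$ by restricting
paths to a half-plane \cite[Section 1.1]{DZ}. We need the following one-point
version.

\begin{lemma}\label{lem:ident}
The variables $V(x)$ and $\cL^+(0,0;x,1)$ have the same law.
\end{lemma}

\begin{proof}
In (C), use the same weights for the unrestricted and the restricted model, and
pass to a joint subsequential limit $(\cL,\cL^+)$. Then $\cL^+\le\cL$. By the
composition law for $\cL^+$, we get $\cL^+(0,0;x,1)\le V_N(x)$ for all $N$.

Conversely, fix $\delta>0$. With probability at least $1-CNe^{-c\delta^3N^2}$,
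for every $i\le N$ the geodesic of $\cL$ from $(\delta,(i-1)/N)$ to
$(\delta,i/N)$ stays in $[\delta/2,\infty)$. On this event, the corresponding
lattice geodesics eventually avoid the diagonal. By planarity, so do all lattice
geodesics whose endpoints are further from the diagonal. Hence $\cL^+=\cL$ on
each of the $N$ time intervals, for all endpoints in $[\delta,\infty)$.
Consequently $\cL^+(\delta,0;x+\delta,1)$ is at least a variable distributed as
$V_N(x)$.

Letting $N\to\infty$ shows that $\cL^+(\delta,0;x+\delta,1)$ stochastically
dominates $V(x)$. Let $\delta\to0$ and use the continuity of $\cL^+$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:first} and \ref{thm:cross}]
Since $\kappa=0$, we have $\pi=J(\alpha_0)$ and
\[ x_n(t)-\pi t+\frac n{1-\alpha_0}=\Delta^+(1,0;n,t)+\frac{\alpha_0}{1-\alpha_0}. \]
Theorem \ref{thm:cross} follows from Proposition \ref{prop:V} and Lemma
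\ref{lem:ident}. For fixed $n$ we have $x=0$, and the limit has distribution
function $F_{\rm GSE}$ by (C).
\end{proof}

\end{document}
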